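\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\complex}{\mathbb{C}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\integers}{\mathbb{Z}}
\newcommand{\Wd}{W^\dagger}
\newcommand{\Dt}{\widetilde{D}}
\newcommand{\Ch}{\hat{C}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Noncommutative Spheres and Tori from One Eigenvector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the classification, due to Arnlind,
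Bordemann, Hofer, Hoppe and Shimada, of the finite-dimensional hermitian
representations of the torus and sphere $C$-algebras. Take any
eigenvector of any unitary polar factor of $X+iY$. Its spectral
components already form the basis in which an irreducible summand takes
its normal form. Spheres, tori and the transition between them are
covered by one computation.
\end{abstract}

\section*{Introduction}

The surface $(x^2+y^2-\mu)^2+z^2=c$ is a sphere when $|\mu|<\sqrt c$ and
turns into a torus as $\mu$ passes $\sqrt c$. In \cite{ABHHS07} its
Poisson algebra is replaced by a noncommutative algebra $C(\mu,\hbar)$,
and the main theorem there classifies the finite-dimensional hermitian
representations. They are direct sums of explicit weighted shifts, either
nilpotent (\emph{strings}) or cyclic (\emph{loops}), and the kind that
occurs reflects the topology of the surface.

The proof in \cite{ABHHS07}, extended to other algebras in \cite{Arn08}
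and applied in \cite{AS09}, studies the directed graph of the matrix
$W=X+iY$, brings $W$ to block form, and then decouples the blocks. Gratus
\cite{Gra03} had earlier found the same matrices with ladder operators,
under the additional hypothesis that a certain normal matrix $\Lambda$
has no multiple eigenvalues. The algebra also falls under two general
theories, that of down-up algebras \cite{BR98,CM00} and that of operator
relations attached to dynamical systems \cite{OS99}, in which nilpotent
and invertible $W$ are treated separately.

We avoid both the multiplicities and this separation by starting from a
different vector. An eigenvector $v$ of a unitary polar factor of $W$,
with eigenvalue $\omega$, satisfies
\[
  Wv=\omega\sqrt{W\Wd}\,v,\qquad \Wd v=\bar\omega\sqrt{\Wd W}\,v .
\]
Projected to the eigenspaces of $\Lambda$, these two equations are the
normal form. Nothing is used beyond the spectral theorem and the polar
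decomposition of a square matrix.

\vspace{0.3cm}

\noindent In Section \ref{sec:alg} we write the defining relation as
$W\Lambda=q\Lambda W$. Section \ref{sec:rep} proves the classification
(Theorems \ref{thm:sum} and \ref{thm:irr}, Corollary \ref{cor:block}) and
lists the representations in the toral, spherical and critical ranges.
One statement of \cite{ABHHS07}, the equivalence criterion for loops,
needs a correction, which is given in Remark \ref{rem:index}. Section
\ref{sec:comp} compares the argument with the earlier ones and records
what it borrows from them.

\section{The torus and sphere $C$-algebras}\label{sec:alg}

Let $\mu\in\reals$, let $\hbar=\tan\theta$ with $0<\theta<\pi/4$, and put
$q=e^{2i\theta}$. The algebra $C(\mu,\hbar)$ has generators $W=X+iY$ and
$V=X-iY$, subject to
\begin{align*}
  (1+\hbar^2)(W^2V+VW^2)&=4\mu\hbar^2W+2(1-\hbar^2)WVW,\\
  (1+\hbar^2)(V^2W+WV^2)&=4\mu\hbar^2V+2(1-\hbar^2)VWV .
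\end{align*}
A representation on $\complex^N$ is \emph{hermitian} if $V$ acts as $\Wd$.
The second relation is then the adjoint of the first. From now on, a
\emph{representation} therefore means a square matrix $W$ with
\begin{equation}\label{eq:rel}
  W^2\Wd+\Wd W^2=4\mu\sin^2\theta\;W+2\cos2\theta\;W\Wd W .
\end{equation}
Invariance and equivalence always refer to the pair $W,\Wd$. We set
\[
  D=W\Wd,\qquad \Dt=\Wd W,\qquad
  \Ch=(D+\Dt-2\mu)^2+(D-\Dt)^2/\hbar^2 .
\]
The equation of the surface corresponds to $\Ch=4c$.

Write $\re A=(A+A^\dagger)/2$ and $\im A=(A-A^\dagger)/2i$. Since $q$ is
not real, for every square matrix $W$ there is exactly one matrix
$\Lambda$ such that
\begin{equation}\label{eq:Lambda}
  \Dt=\mu+\re\Lambda,\qquad D=\mu+\re(q\Lambda),
\end{equation}
namely $\Lambda=\big((D-\mu)-\bar q(\Dt-\mu)\big)/(i\sin2\theta)$. Up to
normalization, the next statement is known from \cite{Gra03,AG12}.

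\begin{proposition}\label{prop:q}
  The matrix $W$ is a representation if and only if
  $W\Lambda=q\Lambda W$. In that case $\Lambda$ is normal and
  $\Ch=4\cos^2\theta\;\Lambda^\dagger\Lambda$.
\end{proposition}

\begin{proof}
  The first claim follows on expanding
  \[
    i\sin2\theta\,(W\Lambda-q\Lambda W)
    =W^2\Wd+\Wd W^2-(q+\bar q)W\Wd W-\mu(2-q-\bar q)W .
  \]
  Multiply \eqref{eq:rel} by $\Wd$ from the left. The first term becomes
  $\Dt D$ and all the others are hermitian. Hence $\Dt D=D\Dt$, and
  $\Lambda$ is normal. Finally, \eqref{eq:Lambda} gives
  \[
    D+\Dt-2\mu=2\cos\theta\,\re(e^{i\theta}\Lambda),\qquad
    (D-\Dt)/\hbar=-2\cos\theta\,\im(e^{i\theta}\Lambda),
  \]
  and we add the squares.
\end{proof}

\section{Representations of the torus and sphere algebras}\label{sec:rep}

To a complex number $\zeta=\sqrt c\,e^{i\beta}/\cos\theta$, where
$c\geq0$ and $\beta\in\reals$, we attach the weights
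\begin{equation}\label{eq:e}
  e_l=\mu+\re(q^l\zeta)
     =\mu+\sqrt c\;\frac{\cos(2l\theta+\beta)}{\cos\theta}
  \qquad(l\in\integers).
\end{equation}
They will appear in matrices of the form
\begin{equation}\label{eq:block}
  \begin{pmatrix}
    0 & \sqrt{e_1}\,U_1 & & \\
      & 0 & \ddots & \\
      & & \ddots & \sqrt{e_{n-1}}\,U_{n-1}\\
    \sqrt{e_0}\,U_0 & & & 0
  \end{pmatrix},
\end{equation}
with unitary blocks $U_l$ of a common size. For $n=1$ this means
$\sqrt{e_0}\,U_0$.

\begin{definition}
  A pair $(\zeta,n)$ with $n\geq1$ is a \emph{chain} if its \emph{points}
  $\zeta,q\zeta,\dots,q^{n-1}\zeta$ are distinct and
  $e_1,\dots,e_{n-1}>0$. A chain is a \emph{string} if $e_0=e_n=0$, and a
  \emph{loop} if $q^n\zeta=\zeta$ and $e_0>0$. For a string or a loop,
  $S(\zeta,n)$ denotes the $n\times n$ matrix \eqref{eq:block} with all
  $U_l=1$.
\end{definition}

\subsection{The components of an eigenvector}

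Let $W$ be a representation on $\complex^N$. For $\xi\in\complex$ let
$P_\xi$ be the orthogonal projection onto $\ker(\Lambda-\xi)$. These
projections are mutually orthogonal and add up to the identity. By
\eqref{eq:Lambda},
\begin{equation}\label{eq:weights}
  \Dt P_{q^l\zeta}=e_lP_{q^l\zeta},\qquad
  DP_{q^{l-1}\zeta}=e_lP_{q^{l-1}\zeta}.
\end{equation}
If $e_l<0$, both of these projections vanish, so below a square root of a
negative number can only multiply the zero vector.

\begin{lemma}\label{lem:key}
  There are a vector $v\neq0$ and a number $\omega$ with $|\omega|=1$ such
  that, for all $\zeta\in\complex$ and $l\in\integers$, the components
  $v_l=P_{q^l\zeta}\,v$ satisfy
  \begin{equation}\label{eq:key}
    Wv_l=\omega\sqrt{e_l}\;v_{l-1},\qquad
    \Wd v_{l-1}=\bar\omega\sqrt{e_l}\;v_l .
  \end{equation}
\end{lemma}

\begin{proof}
  Like every square matrix, $W$ can be written as $\sqrt D\,U$ with $U$
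  unitary. Then $\Dt=U^\dagger DU$, so that $\Wd=\sqrt{\Dt}\,U^\dagger$.
  Choose $v\neq0$ with $Uv=\omega v$. We get
  \[
    Wv=\omega\sqrt D\,v,\qquad \Wd v=\bar\omega\sqrt{\Dt}\,v .
  \]
  As $W\Lambda=q\Lambda W$, the matrix $W$ maps $\ker(\Lambda-q\xi)$ into
  $\ker(\Lambda-\xi)$ for every $\xi$. Thus $P_\xi W=WP_{q\xi}$ and, taking
  adjoints, $P_{q\xi}\Wd=\Wd P_\xi$. Now apply $P_{q^{l-1}\zeta}$ to the
  first displayed equation and $P_{q^l\zeta}$ to the second, and use
  \eqref{eq:weights}.
\end{proof}

\begin{theorem}\label{thm:sum}
  Every representation is unitarily equivalent to a direct sum of matrices
  $\omega S(\zeta,n)$, where $|\omega|=1$ and $(\zeta,n)$ is a string or a
  loop.
\end{theorem}

\begin{proof}
  Take $v$ and $\omega$ from Lemma \ref{lem:key}. If $e_l>0$ then
  $\|v_l\|=\|v_{l-1}\|$, because \eqref{eq:weights} and \eqref{eq:key} give
  $e_l\|v_l\|^2=\|Wv_l\|^2=e_l\|v_{l-1}\|^2$. So for a chain with
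  $v_0\neq0$, the vectors $v_0,\dots,v_{n-1}$ are orthogonal and have the
  same non-zero length. Such chains exist (with $n=1$) and have $n\leq N$.
  Choose a longest one.

  The numbers $e_0$ and $e_n$ are eigenvalues of $\Dt$ and $D$, hence
  non-negative. If $q^n\zeta=\zeta$, then $e_l$ and $v_l$ have period $n$,
  and the chain is a string or a loop. If not, the points
  $\zeta,\dots,q^n\zeta$ are distinct, and the chain is a string:
  $e_n>0$ would give the longer chain $(\zeta,n+1)$, and $e_0>0$ the longer
  chain $(\bar q\zeta,n+1)$, which starts with $v_{-1}\neq0$.

  Equations \eqref{eq:key} now say that the span of $v_0,\dots,v_{n-1}$ is
  invariant and that $W$ acts on it by $\omega S(\zeta,n)$. The orthogonal
  complement is invariant as well, and we conclude by induction on $N$.
\end{proof}

\noindent Next we show that all these summands occur, and decide when two
of them are equivalent.

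\begin{proposition}\label{prop:exist}
  Suppose that $e_0,\dots,e_{n-1}\geq0$, and that $e_0=e_n=0$ or
  $q^n\zeta=\zeta$. Then \eqref{eq:block} is a representation for all
  unitary $U_0,\dots,U_{n-1}$. It has $\Ch=4c$ and, in block notation,
  $\Lambda=\diag(\zeta,q\zeta,\dots,q^{n-1}\zeta)$.
\end{proposition}

\begin{proof}
  We have $\Dt=\diag(e_0,\dots,e_{n-1})$ and, since $e_n=e_0$, also
  $D=\diag(e_1,\dots,e_n)$. So the stated $\Lambda$ solves
  \eqref{eq:Lambda}. The only block of $W\Lambda-q\Lambda W$ that does not
  cancel identically is the corner $\sqrt{e_0}\,(\zeta-q^n\zeta)U_0$, and
  it vanishes by hypothesis. Apply Proposition \ref{prop:q}.
\end{proof}

\begin{theorem}\label{thm:irr}
  The representations $\omega S(\zeta,n)$ are irreducible. Two of them are
  equivalent if and only if they have the same set of points and, in the
  case of loops, the same $\omega^n$. The equivalence can then be chosen
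  unitary.
\end{theorem}

\begin{proof}
  An invariant subspace is invariant under $\Lambda$, which is diagonal
  with distinct entries, so it is spanned by basis vectors. Since
  $e_1,\dots,e_{n-1}>0$, it contains the neighbours of each basis vector
  that it contains. This proves irreducibility.

  An equivalence preserves the spectrum of $\Lambda$ and the scalar
  $W^n=\omega^n\sqrt{e_0\cdots e_{n-1}}$, so the conditions are necessary.
  Conversely, the set of points determines $S(\zeta,n)$ up to a cyclic
  permutation of the basis. Indeed, a string starts at its only point
  with real part $-\mu$, while a loop has no such point and may be started
  anywhere. Finally, for $|\eta|=1$, conjugation by
  $\diag(1,\eta,\dots,\eta^{n-1})$ multiplies $S(\zeta,n)$ by $\eta$
  whenever $e_0=0$ or $\eta^n=1$.
\end{proof}

\noindent The structure theorem \cite[Theorem 4.10]{ABHHS07} is phrased
for \emph{connected} representations. This means that, in some orthonormal
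basis diagonalizing $D$ and $\Dt$, the graph of non-zero entries of $W$ is
connected. In other words, no non-empty proper subset of that basis spans
an invariant subspace.

\begin{corollary}\label{cor:block}
  A connected representation on $\complex^N$ with $\Ch=4c$ is unitarily
  equivalent to a matrix \eqref{eq:block}, where $n$ divides $N$, the
  weights are given by \eqref{eq:e} for some $\beta$, and
  $e_1,\dots,e_{n-1}>0$.
\end{corollary}

\begin{proof}
  Consider the equivalence relation on $\complex$ generated by
  $\bar q\xi\sim\xi$ for $\mu+\re\xi>0$. The points of a string or a loop
  form a full class, so two summands in Theorem \ref{thm:sum} have equal or
  disjoint sets of points. The summands with a given set thus add up to a
  sum of eigenspaces of $\Lambda$, which is spanned by part of the given
  basis. By connectedness only one set occurs. Hence $W$ is unitarily
  equivalent to $S(\zeta,n)\otimes\diag(\omega_1,\dots,\omega_{N/n})$.
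\end{proof}

\noindent It remains to list the strings and loops for given $\mu$ and
$c$. If $c=0$, then $\zeta=0$, $n=1$ and $e_0=\mu$. So representations with
$\Ch=0$ exist only for $\mu\geq0$, and they are the matrices
$\sqrt\mu\,U$ with $U$ unitary. The only string with $n=1$ is $W=0$, for
which $c=\mu^2$. In what follows we fix $c>0$.

\subsection{Toral representations}

We first determine the loops, for any value of $\mu$.

\begin{proposition}\label{prop:loops}
  Let $\delta\in[0,\pi/n]$ be the distance from $\beta-\pi$ to
  $\frac{2\pi}{n}\integers$. Then $(\zeta,n)$ is a loop if and only if $q$
  has order $n$ and $\mu\cos\theta>\sqrt c\,\cos\delta$. Two loop
  representations with the same $c$ are equivalent if and only if they
  have the same pair $(e^{in\beta},\omega^n)$.
\end{proposition}

\begin{proof}
  As $\zeta\neq0$, the points are distinct and $q^n\zeta=\zeta$ exactly
  when $q$ has order $n$. They are then the $n$-th roots of $\zeta^n$, and
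  the smallest weight is $\mu-\sqrt c\,\cos\delta/\cos\theta$. The last
  claim follows from Theorem \ref{thm:irr}.
\end{proof}

\noindent In the toral range $\mu/\sqrt c>1/\cos\theta$ every weight
\eqref{eq:e} is positive, so there are no strings and every $\beta$ is
allowed.

\begin{corollary}
  Let $\mu/\sqrt c>1/\cos\theta$. Representations with $\Ch=4c$ exist if
  and only if $q$ has finite order $n$. The irreducible ones are loops of
  dimension $n$, and their classes are parametrized by
  $(e^{in\beta},\omega^n)\in\mathbb{S}^1\times\mathbb{S}^1$.
\end{corollary}

\begin{remark}\label{rem:index}
  In \cite[Proposition 4.20]{ABHHS07} the \emph{index}
  $\omega^n\sqrt{e_0\cdots e_{n-1}}$ is stated to be a complete invariant
  of loops with given $n$ and $c$. This holds only up to the reflection
  $\beta\mapsto-\beta$. As observed there, $e_0\cdots e_{n-1}$ is an even
  trigonometric polynomial in $\beta$ of degree $n$ and period $2\pi/n$,
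  so it equals $a+b\cos n\beta$ with $b\neq0$. The index therefore
  records exactly $(\cos n\beta,\omega^n)$. For example, take
  $\theta=\pi/5$ and $\omega=1$ in the toral range. The loops with
  $\beta=\pm\pi/10$ have the same index, but they are inequivalent, since
  $\Lambda^5=\pm i|\zeta|^5$. Theorem \ref{thm:irr} agrees with the later
  criterion of \cite{Arn08}, which uses $\det W$ together with the joint
  spectrum of $D$ and $\Dt$.
\end{remark}

\subsection{Spherical representations}

The following statement includes the singular surface $\mu=\sqrt c$.

\begin{proposition}\label{prop:sphere}
  For $\mu/\sqrt c\leq1$ there are no loops, and there is at most one
  string with $n\geq2$. Such a string satisfies
  \begin{equation}\label{eq:quant}
    (n+1)\theta\leq\pi,\qquad \sqrt c\,\cos n\theta+\mu\cos\theta=0,
  \end{equation}
  and has the weights
  \begin{equation}\label{eq:sine}
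    e_l=\frac{2\sqrt c\,\sin l\theta\,\sin(n-l)\theta}{\cos\theta}.
  \end{equation}
  Conversely, if \eqref{eq:quant} holds for some $n\geq2$, then this string
  exists and $-1<\mu/\sqrt c\leq1$.
\end{proposition}

\begin{proof}
  If $q$ has order $n$, then $\theta$ is a positive multiple of $\pi/n$.
  So $\delta\leq\theta$, and Proposition \ref{prop:loops} excludes loops.

  For a string, $e_0=0$ allows us to define $\alpha\in[0,\pi]$ by
  $\mu\cos\theta=-\sqrt c\,\cos\alpha$. Then
  \[
    e_l=\frac{\sqrt c}{\cos\theta}\,(\cos t_l-\cos\alpha),
    \qquad t_l=\beta+2l\theta .
  \]
  The hypothesis $\mu\leq\sqrt c$ means $\alpha\leq\pi-\theta$. Hence
  $\cos t-\cos\alpha$ is positive for $|t|<\alpha$ and negative for
  $\alpha<|t|<\alpha+2\theta$. Since $e_1>0$, we may shift $\beta$ by a
  multiple of $2\pi$ to get $|t_1|<\alpha$. Moving from $t_1$ in steps of
  $2\theta$, in either direction, we meet a negative weight on leaving
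  $(-\alpha,\alpha)$ unless we land on an endpoint. Therefore
  $t_0=-\alpha$ and $t_n=\alpha$, that is, $\alpha=n\theta=-\beta$. This
  gives uniqueness, \eqref{eq:quant} and \eqref{eq:sine}.

  Conversely, assume \eqref{eq:quant} and put $\beta=-n\theta$. The weights
  are then \eqref{eq:sine}, and $n\theta<\pi$ shows that we have a string.
  Moreover $\mu/\sqrt c=-\cos n\theta/\cos\theta$ lies in $(-1,1]$,
  because $\theta<n\theta\leq\pi-\theta$.
\end{proof}

\noindent In particular there are no representations for $\mu<-\sqrt c$.

\subsection{Critical toral representations}

Let $1<\mu/\sqrt c\leq1/\cos\theta$. The loops are known from Proposition
\ref{prop:loops}. For instance, if $\theta=\pi/n$ with $n$ odd, then
$\beta=0$ gives $\delta=\theta$ and hence a loop, which is the example in
\cite{ABHHS07}.

\begin{proposition}\label{prop:critical}
  The pair $(\zeta,n)$ is a string if and only if at least one of the
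  following holds:
  \begin{enumerate}[(i)]
  \item $q$ has order $n$, and $\beta\equiv\pi\pm\delta\pmod{2\pi}$, where
    $0\leq\delta<\pi/n$ and $\mu\cos\theta=\sqrt c\,\cos\delta$;
  \item for a sign $\varepsilon=\pm1$ one has
    $e^{i\beta}=\varepsilon e^{-in\theta}$,
    $\varepsilon\sqrt c\,\cos n\theta+\mu\cos\theta=0$, and
    $\varepsilon\sin l\theta\,\sin(n-l)\theta>0$ for $0<l<n$.
  \end{enumerate}
  In case (ii) the weights are $\varepsilon$ times those in
  \eqref{eq:sine}.
\end{proposition}

\begin{proof}
  The equality $e_0=e_n$ means that $q^n\zeta=\zeta$ or
  $q^n\zeta=\bar\zeta$. In the first case the points are distinct exactly
  when $q$ has order $n$, and then they form a regular $n$-gon. We have a
  string if and only if $\zeta$ is its unique leftmost vertex and
  $\re\zeta=-\mu$. This is (i).

  The second case says that $e^{i\beta}=\varepsilon e^{-in\theta}$. By
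  \eqref{eq:e}, $e_l-e_0$ is then $\varepsilon$ times the right-hand side
  of \eqref{eq:sine}. So the other conditions in (ii) express $e_0=0$ and
  $e_1,\dots,e_{n-1}>0$. They force the points to be distinct, since
  $q^j\zeta=\zeta$ implies $e_j=e_0$.
\end{proof}

\noindent Suppose that $q$ has order $n$. In the critical range, loops and
strings of type (i) then exist under the same condition,
$\mu\cos\theta>\sqrt c\,\cos(\pi/n)$. For $\theta=\pi/n$ the two kinds
coexist throughout this range.

\section{Comparison with earlier proofs}\label{sec:comp}

The normal forms and the three parameter ranges are those of
\cite{ABHHS07}. To reach the decomposition into strings and loops, that
paper and \cite{Arn08} identify the sources and sinks of the graph of $W$,
prove that they cannot share a component with a cycle, show that all blocks
have the same size, and diagonalize the product of the unitary blocks.
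Lemma \ref{lem:key} and the proof of Theorem \ref{thm:sum} replace these
four steps, and the block form becomes a corollary.

The matrix $\Lambda$ and its commutation rule are not new. Up to
normalization and adjoints, $\Lambda$ is the element $u$ of \cite{Gra03},
the element $\Lambda$ of \cite{AG12}, and one of the elements $w_i$ of
\cite{CM00} for the down-up algebra $A(2\cos2\theta,-1,4\mu\sin^2\theta)$.
Gratus also noticed that strings and loops coexist, and used the dichotomy
that opens the proof of Proposition \ref{prop:critical}. Theorem
\ref{thm:sum} shows that his hypothesis of simple spectrum holds in every
irreducible finite-dimensional hermitian representation. Carvalho and
Musson \cite{CM00} treat simple modules that need not be hermitian, using
Verma modules when $W$ is nilpotent and a skew group ring when it is
invertible.

Combining polar and spectral decompositions is a standard method for
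relations of this kind \cite{OS99}, and it is used in the toral range in
\cite{AG12}. In that method the polar factor itself shifts the eigenspaces
of $\Lambda$. For singular $W$ it is therefore taken to be a partial
isometry, whose structure has to be analysed in turn. Indeed, for a string
with $c>0$ and $q^n\neq1$, determinants show that no unitary $U$ satisfies
$U\Lambda=q\Lambda U$. Lemma \ref{lem:key} asks for no relation between
$U$ and $\Lambda$. The factor may be chosen arbitrarily on $\ker W$, and
only one of its eigenvectors is kept. This is the step for which we know
no earlier source, and it is what lets a single computation produce both
strings and loops.

\begin{thebibliography}{ABHHS07}

\bibitem[ABHHS07]{ABHHS07}
J.~Arnlind, M.~Bordemann, L.~Hofer, J.~Hoppe and H.~Shimada,
\emph{Noncommutative Riemann surfaces}, arXiv:0711.2588 (2007).
Statement numbers refer to this preprint.

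\bibitem[AG12]{AG12}
J.~Arnlind and H.~Grosse,
\emph{Deformed noncommutative tori}, arXiv:1201.2754 (2012).

\bibitem[Arn08]{Arn08}
J.~Arnlind,
\emph{Representation theory of $C$-algebras for a higher-order class of
spheres and tori}, J. Math. Phys. \textbf{49} (2008), arXiv:0711.2943.

\bibitem[AS09]{AS09}
J.~Arnlind and S.~Silvestrov,
\emph{Affine transformation crossed product like algebras and
noncommutative surfaces}, arXiv:0903.1925 (2009).

\bibitem[BR98]{BR98}
G.~Benkart and T.~Roby,
\emph{Down-up algebras}, J. Algebra \textbf{209} (1998),
arXiv:math/9803159.

\bibitem[CM00]{CM00}
P.~A.~A.~B.~Carvalho and I.~M.~Musson,
\emph{Down-up algebras and their representation theory},
J. Algebra \textbf{228} (2000), arXiv:math/9903120.

\bibitem[Gra03]{Gra03}
J.~Gratus,
\emph{A noncommutative geometric analysis of a sphere/torus topology
change}, arXiv:math/0304427 (2003).

\bibitem[OS99]{OS99}
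V.~Ostrovskyi and Yu.~Samoilenko,
\emph{Introduction to the theory of representations of finitely presented
$*$-algebras. I. Representations by bounded operators},
Rev. Math. Math. Phys. \textbf{11}, Harwood Academic Publishers, 1999.

\end{thebibliography}

\end{document}
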